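\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amsmath, amssymb}
\usepackage{parskip}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inv}{^{-1}}
\newcommand{\sol}{\mathit{Sol}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The Simple Loop Conjecture for Infra-Solvmanifolds]
{The Simple Loop Conjecture for Infra-Solvmanifolds of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zemke's proof of the simple loop conjecture for $\sol$ manifolds completed the case of
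3-dimensional infra-solvmanifolds. We treat infra-solvmanifolds of every dimension $n$:
any map to such a manifold from a closed surface of Euler characteristic less than $-Cn$
kills an essential simple loop, where $C$ is an absolute constant. The linear rate is
optimal, and already in dimension four some restriction on the surface is necessary. For
the higher-dimensional torus bundles and semi-bundles that generalize $\sol$ manifolds,
we prove the conjecture for all surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the following problem, known as the Simple Loop Conjecture.

\begin{conjecture*}[Problem 3.96 in \cite{Kirby}]
A 2-sided map $F:\Sigma\to M$ from a closed surface to a closed 3-manifold is either
$\pi_1$-injective or sends some essential simple loop to a nullhomotopic loop.
\end{conjecture*}

Gabai \cite{Gabai} proved the corresponding statement when the target is a surface. Hass
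\cite{Hass} proved the conjecture for Seifert fibered spaces, Rubinstein and Wang \cite{RW}
for graph manifolds, and Zemke \cite{Zemke} for manifolds modeled on $\sol$. The results of
Hass and Zemke together cover the Euclidean, \textit{Nil}, and $\sol$ manifolds, which are the
infra-solvmanifolds of dimension three. The statement makes sense for targets of any
dimension. Faraco \cite{Faraco} observed that it fails in each dimension $n\ge4$ for some
manifolds with finite fundamental group, and asked for conditions on $\pi_1M$ under which
it holds.

We determine, up to a constant factor, the range in which Zemke's result persists in
dimension $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $M$ be a closed
infra-solvmanifold of dimension $n$, and let $\Sigma$ be a closed surface with
$\chi(\Sigma)<-Cn$. Then every map $F:\Sigma\to M$ kills a nonseparating simple loop.
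In fact, $F$ factors up to homotopy through a map $\Sigma\to\Sigma'$ that collapses an
orientable subsurface with one boundary component, where $\chi(\Sigma')\ge -Cn$.
\end{theorem}

Neither orientability nor 2-sidedness is assumed. One can take $C=2$ if $\pi_1M$ is
poly-$\Z$, and $C=12$ if $\pi_1M$ is solvable. The general case uses the classification of
finite simple groups. The next result shows that the linear rate cannot be improved, and
that three is the last dimension in which no restriction on the surface is needed.

\begin{theorem}\label{thm:sharp}
Suppose that $2\le g<n/2$, or that $g=2$ and $n=4$. Then there is a map from the closed
orientable surface of genus $g$ to a closed orientable infra-solvmanifold of dimension $n$
that is not $\pi_1$-injective and kills no essential simple loop.
\end{theorem}

For the most direct analogues of $\sol$ manifolds, on the other hand, there are no
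exceptions in any dimension.

\begin{theorem}\label{thm:sol}
Let $M$ be a torus bundle over $S^1$ or a torus semi-bundle, of any dimension and not
necessarily orientable. If no eigenvalue of the monodromy is a root of unity, then the
Simple Loop Conjecture holds for $M$.
\end{theorem}

The 3-dimensional case of Theorem \ref{thm:sol} is the main theorem of \cite{Zemke}.
The arguments there for bundles do not depend on the dimension, so the new part concerns
semi-bundles. Our proof of Theorem \ref{thm:main} also classifies the maps in question.

\begin{corollary}\label{cor:class}
Let $M$ be a closed infra-solvmanifold of dimension $n$, and let $\Sigma$ be a closed
oriented surface of genus at least $Cn+2$. If two $\pi_1$-surjective maps $F,F':\Sigma\to M$
represent the same class in $H_2(M;\Z)$, then $F'$ is homotopic to $F\circ h$ for an
orientation preserving homeomorphism $h$ of $\Sigma$.
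\end{corollary}

The outline of the proof of Theorem \ref{thm:main} comes from the case of torus bundles:
one discards a few handles so that the rest of the surface maps into a smaller subgroup.
This idea appears in \cite[Section 4]{Zemke} and, credited to Edmonds, in
\cite[Section 4]{Liv00}. A cyclic quotient costs one handle. The difficulty lies in the
holonomy groups, which are finite subgroups of $\GL_n(\Z)$. The pigeonhole argument of
Dunfield and Thurston \cite[Proposition 6.16]{DT} disposes of a finite group $Q$ at a cost of
$|Q|$ handles. Since $\GL_n(\Z)$ has subgroups of order $2^nn!$, even a cost of $\log|Q|$
would not give the theorem. We show that the cost is at most a constant times the logarithm
of the largest order of a \emph{solvable} subgroup of $Q$.

We have not found the best value of $C$. In particular, we do not know whether every map
from an orientable surface of genus $g\ge2$ to an infra-solvmanifold of dimension $n<2g$
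kills an essential simple loop.

Section \ref{sec:defs} sets up notation and some elementary moves on handles.
Section \ref{sec:bundles} proves Theorem \ref{thm:sol}. In Section \ref{sec:covers} we show
that most of a surface lifts to any given finite cover, regular or not, and in
Section \ref{sec:finite} we apply this to finite groups. Theorem \ref{thm:main} and
Corollary \ref{cor:class} are proved in Section \ref{sec:main}. Finally,
Section \ref{sec:metabelian} finds the exact genus threshold for extensions of abelian groups
by $\Z^k$ and gives the examples that prove Theorem \ref{thm:sharp}.

\section{Definitions}\label{sec:defs}

Surfaces and manifolds are connected, $[x,y]=xyx\inv y\inv$, and logarithms are to base 2.
A map \emph{kills} a loop if the image of the loop is nullhomotopic. A loop in a closed surface
is \emph{essential} if it is not nullhomotopic. A map is \emph{2-sided} if it pulls back the
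orientation character of the target to that of the domain. A \emph{section} of a group is a
quotient of a subgroup.

All that we need about a closed infra-solvmanifold of dimension $n$ is that it is aspherical
and that its fundamental group is torsion-free and virtually polycyclic of Hirsch length $n$.

The fundamental group of a \emph{torus bundle} or \emph{torus semi-bundle} $M$ of dimension
$n$ is torsion-free and fits into an exact sequence
\[
1\longrightarrow A\longrightarrow \pi_1M\longrightarrow D\longrightarrow 1 .
\]
Here $A\cong\Z^{n-1}$ is carried by a 2-sided torus fiber, and $D$ is infinite cyclic for a bundle
and infinite dihedral for a semi-bundle (a union of two twisted $I$-bundles along a torus).
The orientation character vanishes on $A$. The \emph{monodromy} is the automorphism of $A$
induced by a generator of the translation subgroup of $D$. Every closed $\sol$ manifold is of this
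form with hyperbolic monodromy \cite[Section 3]{Zemke}.

\subsection{Frames}

Let $\Sigma_{g,1}$ be the compact oriented surface of genus $g$ with one boundary component,
and let $\Pi_g$ be its fundamental group, based on the boundary. A \emph{frame} is a free basis
$(a_1,b_1,\dots,a_g,b_g)$ of $\Pi_g$ for which $\prod[a_i,b_i]$ is the boundary class. The pairs
$(a_i,b_i)$ are its \emph{handles}. The mapping class group acts transitively on frames
\cite[Chapter 5]{ZVC}, so each frame comes from a decomposition of $\Sigma_{g,1}$ as a boundary
connected sum of punctured tori.

A \emph{block} is a set of consecutive handles. A block of $k$ handles generates a copy of $\Pi_k$,
and replacing the block by another frame of that copy gives a new frame of $\Pi_g$. The mapping class
group is generated by the Lickorish twists \cite[Section 4.4]{FM}, so any two frames are joined by a
sequence of such replacements with $k\le2$.

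Direct computation shows that the following moves on one or two consecutive handles are invertible
and take frames to frames:
\begin{align}
(a,b)&\mapsto(ab,b),\qquad (a,b)\mapsto(a,ba),\label{m1}\\
(a,b,c,d)&\mapsto(c,\ d,\ z\inv az,\ z\inv bz),&& z=[c,d],\label{m2}\\
(a,b,c,d)&\mapsto(a,\ c\inv b,\ y\inv cy,\ dy),&& y=ba\inv b\inv c.\label{m3}
\end{align}
Call an element of $\Pi_g$ \emph{standard} if it is the first entry of some frame.

\begin{lemma}\label{lem:frames}
Fix a frame of $\Pi_g$.
\begin{enumerate}
\item[(a)] Every subsequence of its handles is the initial segment of a frame. An element that is
standard in a block is standard in $\Pi_g$. In particular the elements $a_i$ and $a_ib_i$, which
generate $\Pi_g$, are standard.
\item[(b)] Let $(u,v)$ be a handle of a frame of one block, and let $w$ be standard in a later,
disjoint block. Then some frame of $\Pi_g$ has $(a_1,a_2)=(u,w)$, some frame has first handle
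$(u,w\inv v)$, and $uw$ is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
Move \eqref{m2} carries a handle to the left without changing it. With \eqref{m1}, this gives (a).
In (b) we may therefore assume that the frame begins $(u,v,w,\dots)$, and \eqref{m3} produces the
handle $(u,w\inv v)$. The moves \eqref{m1} and their inverses can turn a handle $(a,b)$ into
$(ab,a\inv)$ or into $(b\inv,ba)$. Hence the first handle can be changed successively to
$(uv,u\inv)$, to $(uv,w\inv u\inv)$, and to a handle whose first entry is $uw$.
\end{proof}

\subsection{Tuples}

A \emph{tuple} of genus $g$ in a group $G$ is an element of $G^{2g}$. We write $T\sim T'$ if $T$ and
$T'$ are the values of one homomorphism $\Pi_g\to G$ on two frames. This is an equivalence relation,
and it is compatible with concatenation, which we write as juxtaposition. Let $e=(1,1)$ be the trivial
handle. By \eqref{m2}, a handle of the form $(1,y)$ commutes with every tuple up to equivalence.

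\begin{lemma}\label{lem:slide}
If $x$ lies in the subgroup generated by $T$, then $(1,y)T\sim(1,xy)T$ for all $y\in G$.
\end{lemma}

\begin{proof}
The elements $x$ for which the conclusion holds form a subgroup. By \eqref{m3} and \eqref{m1} we have
$(1,y,c,d)\sim(1,c\inv y,c,dc)\sim(1,c\inv y,c,d)$. So this subgroup contains the first entry of every
tuple equivalent to $T$, and Lemma \ref{lem:frames}(a) finishes the proof.
\end{proof}

Let $\kappa(G)$ be the least $k\ge0$ such that every tuple of genus $k+1$ in $G$ is equivalent to one
that begins with $e$, or $\infty$ if there is no such $k$. By repetition, every tuple of genus
$g\ge\kappa(G)$ is equivalent to one that begins with $e^{g-\kappa(G)}$.

\begin{lemma}\label{lem:kappa}
If $H$ is a section of $G$, then $\kappa(H)\le\kappa(G)$. If $N$ is normal in $G$, then
$\kappa(G)\le\kappa(N)+\kappa(G/N)$. If $G$ is cyclic, then $\kappa(G)\le1$.
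\end{lemma}

\begin{proof}
Tuples lift along surjections, which gives the first claim. For the second, arrange that all but
$\kappa(G/N)$ handles lie in $N$, and then work with those handles. For the third we may take $G=\Z$.
The Euclidean algorithm, carried out with \eqref{m1}, puts a tuple of genus two in the form
$(0,x)(0,y)$. A second Euclidean algorithm, carried out with Lemma \ref{lem:slide}, makes $x=0$.
\end{proof}

\section{Torus Bundles and Semi-Bundles}\label{sec:bundles}

As in \cite{Zemke}, we simplify the preimage of a fiber by surgery along arcs. Doing so in a
two-ended cover handles bundles and semi-bundles at the same time.

\begin{lemma}\label{lem:fiber}
Let $\hat\Sigma\to\Sigma$ be a connected regular cover of a closed surface whose deck group $D$ is
infinite cyclic or infinite dihedral. There is an essential simple loop $L\subset\Sigma$ with a closed
lift $\hat L$ such that, for each $\tau\in D$ of infinite order, $\hat L$ and $\tau\hat L$ together
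bound a compact subsurface of $\hat\Sigma$.
\end{lemma}

\begin{proof}
View $\R$ as a tree on which $D$ acts freely and transitively on the edges. Choose an equivariant
map $\phi:\hat\Sigma\to\R$ transverse to the midpoints of the edges. It is proper and surjective.
For each midpoint $m$, the 1-manifold $\phi\inv(m)$ projects homeomorphically onto a 1-manifold
$L\subset\Sigma$ that does not depend on $m$. Choose $\phi$ so that $L$ has as few components as possible.

Cut $\hat\Sigma$ along the preimage of $L$, and suppose that some piece has two boundary circles over
the same midpoint $m$. An arc joining them in that piece projects to an arc $\alpha$ between distinct
components of $L$, with interior disjoint from $L$. Remove the self-intersections of $\alpha$ one at a
time by pushing them off its initial end and around the boundary circle there. That circle lifts to
$\hat\Sigma$, so the endpoints of the lift of $\alpha$ do not change. Now $\alpha$ is embedded, and we
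may homotope $\phi$ equivariantly near its lifts so as to push the chosen lift just past $m$. This
surgers $L$ along $\alpha$ and reduces the number of components, a contradiction.

It follows that the dual graph of the decomposition of $\hat\Sigma$ maps locally injectively to the
tree $\R$. The graph is connected, so the map is injective, and $\hat L=\phi\inv(m)$ is a single circle.
It separates $\hat\Sigma$ into two noncompact parts, so $L$ is essential. The required subsurface is
the preimage of the interval between $m$ and $\tau m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
Let $F:\Sigma\to M$ be 2-sided and not $\pi_1$-injective, and let $D'$ be the image of $\pi_1\Sigma$
in $D$.

\textsc{Case 1.} $D'$ is infinite. Apply Lemma \ref{lem:fiber} to the cover $\hat\Sigma$ with deck
group $D'$. Since $F_*(\pi_1\hat\Sigma)\le A$, the surface $\hat\Sigma$ is orientable, and $F$ induces a
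$D'$-equivariant homomorphism $H_1(\hat\Sigma)\to A$. If $v$ is the image of $\hat L$ and $\tau\in D'$ has
infinite order, then $\tau v=\pm v$. As $\tau$ acts by a nonzero power of the monodromy, $v=0$.
Thus $F$ kills $L$.

\textsc{Case 2.} $D'$ is finite and $\chi(\Sigma)<0$. If $D'$ is trivial, let $Y=\Sigma$. Otherwise
$\pi_1\Sigma\to D'\cong\Z/2$ is dual to a nonseparating simple loop, and we let $Y$ be $\Sigma$ cut
along this loop. In both cases $\pi_1Y$ maps into $A$, so $Y$ is orientable. It has negative Euler
characteristic and at most two boundary components, so it contains a punctured torus. The boundary
of this torus is essential in $\Sigma$, and it is killed because $A$ is abelian.

\textsc{Case 3.} $\chi(\Sigma)\ge0$. Here we use only that $\pi_1M$ is torsion-free. The sphere does
not occur, and for the projective plane the generator is killed. For the torus, the kernel contains a
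primitive element. For the Klein bottle, with group $\langle a,b\mid aba\inv b\rangle$, the square of a
nontrivial element of the kernel has the form $a^{2i}b^j\neq1$. Its conjugate $a^{2i}b^{-j}$ is also in
the kernel, and hence so are $a^{4i}$ and $b^{2j}$. So one of the simple loops $a$, $b$ is killed.
\end{proof}

\section{Finite Covers}\label{sec:covers}

The main result of this section bounds the cost of passing to a subgroup of finite index. It is
important for Section \ref{sec:finite} that the subgroup need not be normal.

\begin{theorem}\label{thm:index}
Let $\lambda\ge1$ be an integer. If $H\le G$ has index at most $2^\lambda$, then
$\kappa(G)\le\kappa(H)+200\lambda$.
\end{theorem}

We will deduce this from the fact that, in large genus, any two sheets of a connected cover are
joined by a lift of a simple loop.

\begin{prop}\label{prop:sheets}
Let $\Pi_g$ act transitively on a set $\Omega$ with $|\Omega|\le2^\lambda$, where $g\ge100\lambda$.
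For all $x,y\in\Omega$ there is a standard element $u$ with $ux=y$.
\end{prop}

Fix such an action. Its values on frames form a finite equivalence class of tuples in $\Sym(\Omega)$.
Let $(A_1,B_1,\dots,A_g,B_g)$ be a uniformly random member of this class. A change of frame, given by
fixed words in the old frame, permutes the class. This has the following consequence.

\begin{itemize}
\item[$(*)$] A change of frame within a block preserves the distribution of the random tuple,
conditional on the handles outside that block.
\end{itemize}

The first lemma uses the random subproduct method of \cite{BCFLS}.

\begin{lemma}\label{lem:transitive}
Any specified $10\lambda$ handles of the random tuple generate a transitive group with probability
at least $2/3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:frames}(a) and $(*)$ we may take the first $10\lambda$ handles. Let $O_j$ be the
number of orbits of the group generated by the first $j$ handles. Condition on these handles, suppose
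that $O_j\ge2$, and let $P\le\Sym(\Omega)$ be the setwise stabilizer of one of the orbits.

Consider the words $W_{j+1}\cdots W_g$ with $W_i\in\{1,A_i,A_iB_i\}$. By transitivity, in each outcome
there is a largest $i>j$ for which the $i$th handle is not contained in $P$. Whatever the other factors
are, one of the three choices of $W_i$ gives a product outside $P$. Thus at least a third of the words
lie outside $P$. The empty word lies in $P$. Every other word is standard in the block of the last
$g-j$ handles, so by $(*)$ it has the same conditional distribution as $A_{j+1}$. Therefore
$A_{j+1}\notin P$ with conditional probability at least $1/3$.

An orbit that is not preserved by $A_{j+1}$ merges with at least one other. So the expected number of
orbits drops by at least $O_j/6$, and $\E[O_{j+1}-1]\le\frac56\E[O_j-1]$. Since $(5/6)^{10}<1/6$, we
obtain $\E[O_{10\lambda}-1]\le 6^{-\lambda}2^\lambda\le1/3$.
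\end{proof}

Permutations act isometrically on the Euclidean space $\R^\Omega$. For a random vector
$f\in\R^\Omega$, put $\Delta(f)=\E\|A_1f-A_2f\|^2$. The second lemma says that averaging over eight
handles makes a vector more nearly invariant under all the earlier handles.

\begin{lemma}\label{lem:average}
Let $18\le p\le g$, let $f$ be a function of the handles numbered above $p$, and put
$f'=\frac18\sum_{i=p-7}^{p}A_if$. Then
\[
\Delta(f')\le\tfrac12\Delta(f)\qquad\text{and}\qquad \E\|Uf'-f'\|^2\le\tfrac12\Delta(f)
\]
for every word $U$ that is standard in the block of the first $p-8$ handles.
\end{lemma}

\begin{proof}
Let $V$ be one of $1$, $A_9$, $A_{10}$, and consider the sixteen vectors
\[
A_lf\quad(1\le l\le8),\qquad VA_if\quad(p-7\le i\le p).
\]
Any two of them have expected squared distance $\Delta(f)$. For two vectors of the first kind, or one
of each kind, this follows from Lemma \ref{lem:frames}(b) and $(*)$, applied to the first $p$ handles.
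For two vectors of the second kind, it follows in the same way after canceling the isometry $V$.

For vectors $v_i$ and scalars $c_i$ with $\sum c_i=0$ we have
$\|\sum c_iv_i\|^2=-\sum_{i<j}c_ic_j\|v_i-v_j\|^2$. Take the coefficients $\pm1/8$, and write
$m=\frac18\sum_{l=1}^8A_lf$. We get
\[
\E\|Vf'-m\|^2=\Delta(f)/8
\]
for each of the three choices of $V$. By the triangle inequality, both $\E\|A_9f'-A_{10}f'\|^2$ and
$\E\|A_9f'-f'\|^2$ are at most $\Delta(f)/2$. Finally, $f'$ is a function of the handles numbered above
$p-8\ge10$. So $(*)$ allows us to replace $(A_9,A_{10})$ by $(A_1,A_2)$ in the first expression, and
$A_9$ by $U$ in the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sheets}]
Start with the indicator vector of $x$, for which $\Delta\le2$, and apply Lemma \ref{lem:average} a
total of $10\lambda$ times, with $p=g,g-8,\dots$. This uses the last $80\lambda$ handles. The result
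$f$ is a probability vector supported on points $A_{i_1}A_{i_2}\cdots A_{i_{10\lambda}}x$ with
$i_1<i_2<\cdots$. These products are values of standard elements by Lemma \ref{lem:frames}(b). The
quantity
\[
\mathcal E=\sum_{i=1}^{10\lambda}\bigl(\|A_if-f\|^2+\|A_iB_if-f\|^2\bigr)
\]
has expectation at most $40\lambda\,2^{-10\lambda}$.

Suppose that no standard element takes $x$ to $y$. Then $f(y)=0$ in every outcome, while $f$ is at
least $2^{-\lambda}$ at some point. If the first $10\lambda$ handles act transitively, that point is
joined to $y$ by an embedded path with fewer than $2^\lambda$ edges in the Schreier graph of the
permutations appearing in $\mathcal E$. The Cauchy--Schwarz inequality along this path gives
$\mathcal E\ge2^{-3\lambda}$. By Lemma \ref{lem:transitive},
$\frac23\,2^{-3\lambda}\le40\lambda\,2^{-10\lambda}$. This says that $2^{7\lambda}\le60\lambda$, which is
false.
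\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Consider a homomorphism $\Pi_g\to G$ with $g\ge200\lambda$. Let $x\in G/H$ be the trivial coset and let
$\Omega$ be its orbit under $\Pi_g$. By Lemma \ref{lem:transitive}, there is a frame in which the first
$100\lambda$ handles and the next $100\lambda$ handles both act transitively on $\Omega$.
Proposition \ref{prop:sheets} gives a handle $(u,v)$ in the first block with $ux=x$, and then a standard
element $w$ of the second block with $wx=vx$. By Lemma \ref{lem:frames}(b), some frame begins with
$(u,w\inv v)$, and both of these elements map into $H$.

Repeating this with the remaining handles, we arrange that the first $g-200\lambda$ handles map into
$H$. If there are more than $\kappa(H)$ of them, we obtain a trivial handle.
\end{proof}

\section{Finite Groups}\label{sec:finite}

For a finite group $Q$, let $r(Q)$ be the largest order of a solvable subgroup.

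\begin{theorem}\label{thm:finite}
There is an absolute constant $C_0$ such that $\kappa(Q)\le C_0\log r(Q)$ for every finite group $Q$.
\end{theorem}

The point of the proof is that a simple quotient costs only a bounded number of handles, provided that
enough other handles are present. Those other handles can then be used again at the next step.

The first lemma is a version with boundary of Livingston's stable classification theorem
\cite{Liv85} (see also \cite[Theorem 6.18]{DT}), and the proof is the same. If two tuples in $G$ have the
same product of commutators, they define maps to $BG$ that can be glued along the boundary, with the
orientation of one surface reversed. Call the tuples \emph{homologous} if the resulting closed surface
represents zero in $H_2(G;\Z)$.

\begin{lemma}\label{lem:stable}
If $T$ and $T'$ are homologous tuples of the same genus, each generating $G$, then $e^kT\sim e^kT'$ for
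some $k$.
\end{lemma}

\begin{proof}
Oriented bordism agrees with homology in degree two, so the closed surface bounds a connected oriented
3-manifold $W$ mapping to $BG$. Regard $W$ as a cobordism, relative to the boundary, between the two
halves of the surface. It has a handle decomposition consisting of 1-handles followed by 2-handles.
The middle level is obtained from either end by attaching the same number $k$ of tubes, and the meridians
of the tubes are nullhomotopic in $W$. We may slide the feet of the tubes close to the base point. Hence
the tuple of the middle level is equivalent both to $(1,x_1)\cdots(1,x_k)T$ and to
$(1,x'_1)\cdots(1,x'_k)T'$, for some $x_i,x_i'\in G$. Now apply Lemma \ref{lem:slide}.
\end{proof}

Next we cancel the trivial handles. The device of choosing a trivial handle inside each large subsurface
is related to Putman's connectivity arguments in \cite{Putman}.

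\begin{lemma}\label{lem:cancel}
If $T$ and $T'$ are homologous tuples of the same genus $g\ge2\kappa(G)+2$, each generating $G$, then
$T\sim T'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stable} and induction, it suffices to show that $eT\sim eT'$ implies $T\sim T'$ for all
tuples of genus at least $2h$, where $h=\kappa(G)+1$. Write a tuple $R$ of genus at least $2h+1$ as
$R_1R_2R_3$, where $R_1$ and $R_3$ have genus $h$. Choose tuples with $R_1\sim eR_1^-$ and
$R_3\sim eR_3^-$. Then
\[
R_1^-R_2R_3\ \sim\ eR_1^-R_2R_3^-\ \sim\ R_1R_2R_3^- .
\]
So the equivalence class $c(R)$ of these tuples does not depend on either choice. A change of frame in
two consecutive handles avoids $R_1$ or avoids $R_3$, and one of the outer expressions shows that it
preserves $c(R)$. Hence $c(R)$ depends only on the class of $R$. Since $c(eT)$ is the class of $T$, we
are done.
\end{proof}

We use three consequences of the classification of finite simple groups.
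\begin{enumerate}
\item[(F1)] Every finite simple group is generated by two elements \cite{AG}.
\item[(F2)] There is an absolute constant $\sigma\ge2$ such that every element of a finite quasisimple
group is a product of $\sigma-1$ commutators \cite{NS,LOST}.
\item[(F3)] For a finite simple group $S$, let $b(S)$ be the largest order of a Sylow subgroup. The ratio
$\log|S|/\log b(S)$ is bounded as $S$ ranges over the non-alternating simple groups. Indeed, the order
formulas give $|S|\le b(S)^3$ for groups of Lie type, the cyclic case is trivial, and only finitely many
groups remain.
\end{enumerate}
Let $\ell(Q)$ be the largest number of strict inclusions in a chain of subgroups of $Q$. It is
subadditive in extensions, and Babai \cite{Babai} showed that $\ell(\Sym(m))\le2m$. Let $\mu(Q)$ be the
largest value of $\kappa$ on a simple section of $Q$.

\begin{lemma}\label{lem:reuse}
Every nontrivial finite group satisfies $\kappa(Q)\le\sigma\ell(Q)+2\mu(Q)+2$.
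\end{lemma}

\begin{proof}
\textsc{Step 1.} Let $T$ be a tuple of genus $g\ge\sigma+2\kappa(S)+2$ that generates a finite simple
group $S$. We show that $T$ is equivalent to a tuple beginning with $e^{g-\sigma}$.

If $S$ is cyclic, this follows from Lemma \ref{lem:kappa}. Otherwise, lift $T$ to the universal central
extension $\tilde S$, and let $z\in\tilde S$ be the product of commutators of the lift. Choose
$x,y\in\tilde S$ whose images generate $S$, and write $[x,y]\inv z$ as a product of $\sigma-1$
commutators. This gives a tuple of genus $\sigma$ in $\tilde S$ whose product of commutators is $z$ and
whose image $T'$ generates $S$. The closed surface formed from $T$ and $e^{g-\sigma}T'$ lifts to
$B\tilde S$, and $H_2(\tilde S;\Z)=0$. So these two tuples are homologous, and Lemma \ref{lem:cancel}
applies.

\textsc{Step 2.} Start with a tuple in $Q$ of genus $\sigma\ell(Q)+2\mu(Q)+3$. If the subgroup it
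generates is nontrivial, choose a simple quotient of that subgroup. By Step 1, after a change of frame
all but the last $\sigma$ handles lie in the kernel. Discard the last $\sigma$ handles and repeat.
The subgroup generated becomes strictly smaller each time, so there are at most $\ell(Q)$ repetitions,
and the genus is always large enough for Step 1. At least one handle remains at the end, and it is
trivial.
\end{proof}

\begin{lemma}\label{lem:sym}
We have $\kappa(\Sym(m))\le5(401+2\sigma)m$ for all $m\ge1$.
\end{lemma}

\begin{proof}
For $m\le4$, Lemma \ref{lem:kappa} gives $\kappa(\Sym(m))\le4$. For $m\ge5$, divide the $m$ points into
four sets of size at most $m'=\lceil m/4\rceil\le2m/5$, and let $Y$ be the subgroup preserving each set.
Its index is at most $4^m$. A simple section of a direct product is a section of one of the factors, so
$\mu(Y)\le\kappa(\Sym(m'))$. Theorem \ref{thm:index} and Lemma \ref{lem:reuse} give
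\[
\kappa(\Sym(m))\le400m+\kappa(Y)\le(401+2\sigma)m+2\kappa(\Sym(m')).
\]
Since $2m'\le4m/5$, the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
There is an absolute constant $c$ such that every finite simple group $S$ satisfies
\[
\ell(S)\le c\log b(S)\qquad\text{and}\qquad\kappa(S)\le c\log b(S).
\]
If $S$ is not alternating, this follows from (F3), since $\ell(S)\le\log|S|$ and
Theorem \ref{thm:index} gives $\kappa(S)\le200\lceil\log|S|\rceil$. If $S$ is alternating of degree
$m\ge5$, it follows from Babai's bound and Lemma \ref{lem:sym}, since a Sylow 2-subgroup has order at
least $2^{\lfloor m/2\rfloor}$.

Let $b(Q)$ be the product of $b(S)$ over the composition factors $S$ of $Q$, with multiplicity. We show
that $b(Q)\le r(Q)$ by induction on $|Q|$, using the Frattini argument. Let $N\cong S^k$ be a minimal
normal subgroup of $Q$, and let $P$ be a Sylow subgroup of $N$ of order $b(S)^k$. Then $Q=N\cdot N_Q(P)$,
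so the smaller group $N_Q(P)/P$ surjects onto $Q/N$. By induction it has a solvable subgroup of order at
least $b(Q/N)$. The preimage of this subgroup in $N_Q(P)$ is solvable, and its order is at least
$|P|\,b(Q/N)=b(Q)$.

Subadditivity now gives $\ell(Q)\le c\log r(Q)$. Also $\mu(Q)\le c\log r(Q)$, because for each simple
section $S$ the prime power $b(S)$ divides $|Q|$. Lemma \ref{lem:reuse} completes the proof.
\end{proof}

\section{Infra-Solvmanifolds}\label{sec:main}

Theorem \ref{thm:main} follows from a slightly more general statement, which applies to
crystallographic groups as well.

\begin{theorem}\label{thm:poly}
Let $G$ be a virtually polycyclic group of Hirsch length $n$ with no nontrivial finite normal subgroup.
Then $\kappa(G)\le(1+5C_0)n$. Moreover, $\kappa(G)\le6n$ if $G$ is solvable, and $\kappa(G)\le n$ if $G$
is poly-$\Z$.
\end{theorem}

\begin{lemma}\label{lem:GL}
A finite solvable subgroup $R\le\GL_k(\Z)$ has order at most $27^k$.
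\end{lemma}

\begin{proof}
By theorems of Minkowski (see \cite[Section 1]{Serre}), reduction modulo 3 is injective on $R$, and the
exponent of 3 in $|R|$ is at most $\sum_{i\ge0}\lfloor k/(2\cdot3^i)\rfloor\le3k/4$. Let $V$ be the direct
sum of the composition factors of the $R$-module $(\Z/3)^k$. The kernel of the action on $V$ is a 3-group,
so it has order at most $3^{3k/4}$. By the theorem of P\'alfy and Wolf \cite{Palfy,Wolf}, a solvable group
acting faithfully and completely reducibly on a finite vector space $V$ has order at most $|V|^{9/4}$.
Hence $|R|\le3^{3k/4}3^{9k/4}=27^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The poly-$\Z$ case is immediate from Lemma \ref{lem:kappa}. For the others we induct on $n$. If $n=0$,
then $G$ is trivial. Otherwise choose a normal poly-$\Z$ subgroup $G_0$ of finite index, and let $G_1$ be
the kernel of $G_0\to H_1(G_0;\Q)$. Then $G_0/G_1\cong\Z^k$ with $k\ge1$. Let $Z$ be the centralizer of
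$G_0/G_1$ in $G/G_1$. The quotient $Q=(G/G_1)/Z$ is a finite subgroup of $\GL_k(\Z)$.

The center of $Z$ has finite index, so $[Z,Z]$ is finite by Schur's theorem. Hence the torsion elements of
$Z$ form a finite characteristic subgroup with quotient $\Z^k$. Let $G_2$ be the preimage of this subgroup
in $G$. Then $G_2$ is normal in $G$ and has Hirsch length $n-k$. Its largest finite normal subgroup is
normal in $G$, and is therefore trivial. By Lemma \ref{lem:kappa},
\[
\kappa(G)\le\kappa(G_2)+k+\kappa(Q).
\]
Theorem \ref{thm:finite} and Lemma \ref{lem:GL} give $\kappa(Q)\le5C_0k$. If $G$ is solvable, then
Lemmas \ref{lem:kappa} and \ref{lem:GL} give $\kappa(Q)\le\log|Q|\le5k$. The induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $C=2(1+5C_0)$, so that $\kappa=\kappa(\pi_1M)\le Cn/2$. The surface $\Sigma$, orientable or not,
contains a copy of $\Sigma_{g,1}$ with $2g\ge-\chi(\Sigma)$. Thus $g>\kappa$, and $F_*$ is trivial on the
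first $g-\kappa$ handles of some frame. These handles are carried by a subsurface $\Sigma_{g-\kappa,1}$,
which contains a nonseparating simple loop. The subsurface is homotopy equivalent to a graph, so $F$ is
homotopic to a map that is constant on it. Collapsing it gives a surface of Euler characteristic
$\chi(\Sigma)+2g-2\kappa\ge-Cn$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Remove a disc from $\Sigma$. The two maps give homologous generating tuples of genus at least
$2\kappa(\pi_1M)+2$, and these are equivalent by Lemma \ref{lem:cancel}. The change of frame is induced by
a homeomorphism that fixes the boundary and therefore extends over the disc. Since $M$ is aspherical, the
corollary follows.
\end{proof}

\section{Metabelian Groups and Sharpness}\label{sec:metabelian}

Write $\Sigma_g$ for the closed orientable surface of genus $g$. Zemke \cite[Section 6]{Zemke} proved the
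group-theoretic form of the conjecture for extensions of abelian groups by $\Z$, and disproved it in genus
$g$ for an extension of an abelian group by $\Z^{2g}$. The exact threshold is as follows. Like his example,
ours is a variant of a construction of Casson \cite[Section 2]{Liv00}.

\begin{theorem}
Let $g\ge2$. If $g>k$, then every homomorphism from $\pi_1\Sigma_g$ to a group $G$ with an abelian normal
subgroup $A$ and $G/A\cong\Z^k$ kills an essential simple loop. If $g\le k$, this fails for some such $G$
with $A$ free abelian of finite rank.
\end{theorem}

\begin{proof}
If $g>k\ge\kappa(\Z^k)$, then some punctured torus maps into $A$, and its boundary is killed.

For the second statement we may assume that $k=g$, since we can multiply $G$ by $\Z^{k-g}$. Map
$\pi_1\Sigma_g$ onto $\Z^g$ by sending the $a_i$ to a basis and the $b_i$ to zero. Let $N$ be the kernel of
the reduction of this map modulo 2, and put $G=\pi_1\Sigma_g/[N,N]$. The kernel of $G\to\Z^g$ lies in
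$N/[N,N]$, so it is free abelian of finite rank.

Nonseparating simple loops survive in $G$ because they survive in homology. Let $s$ be an essential
separating simple loop. The kernel of $H_1(\Sigma_g;\Z/2)\to(\Z/2)^g$ is isotropic, so both sides of $s$ have
nontrivial image in $(\Z/2)^g$. Hence, in the finite cover corresponding to $N$, each component of the
preimage of either side has at least two boundary circles. The dual graph therefore contains a cycle, and
some lift of $s$ is nonseparating. So a conjugate of $s$ is nontrivial in $N/[N,N]$.
\end{proof}

The last two examples prove Theorem \ref{thm:sharp}. Both are obtained by lifting Livingston's finite groups
of order $g^{2g+1}$ \cite[Sections 3 and 5]{Liv00} to torsion-free groups of small Hirsch length. The maps
are not $\pi_1$-injective because the target groups are solvable.

\begin{example}
For $g\ge2$, let $G$ be the central extension of $\Z^{2g}$ by an infinite cyclic group $\langle z\rangle$ in
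which
\[
[a_i,b_i]=z\quad(i<g),\qquad[a_g,b_g]=z^{1-g},
\]
and all other pairs of generators commute. It is torsion-free and nilpotent, so it is the fundamental group
of a closed nilmanifold of dimension $2g+1$. Since $\prod[a_i,b_i]=1$, there is a homomorphism
$\pi_1\Sigma_g\to G$ that induces an isomorphism $H_1(\Sigma_g)\to\Z^{2g}$. It kills no nonseparating simple
loop.

The commutator pairing on $\Z^{2g}$ is congruent modulo $g$ to the intersection pairing. So a simple loop
that bounds a subsurface of genus $j$, with $0<j<g$, maps to $z^m$ with $m\equiv\pm j\pmod g$, and it is not
killed either. Products with tori give examples in every dimension $n>2g$.
\end{example}

\begin{example}
Let $N=\langle a,b,z\mid[a,b]=z^2,\ [a,z]=[b,z]=1\rangle$, which is the group of a closed \textit{Nil}
3-manifold. Let $G=N\rtimes\langle t\rangle$, where $t$ has infinite order and acts by
\[
a\mapsto a\inv,\qquad b\mapsto b,\qquad z\mapsto z\inv.
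\]
This automorphism has determinant $1$ on the Lie algebra of \textit{Nil}. Its mapping torus is therefore a
closed orientable infra-solvmanifold of dimension four, with fundamental group $G$. Since $[a,b][t,z]=1$,
the tuple $(a,b,t,z)$ defines a homomorphism $\pi_1\Sigma_2\to G$.

Let $P$ be the central product of two dihedral groups of order 8, with center $\{1,c\}$. Send $a$ and $b$ to
generating involutions of the first factor. Send $t$ to a reflection and $z$ to a rotation of order four in
the second factor. This respects the relations of $G$. The composition $\pi_1\Sigma_2\to P$ identifies
$H_1(\Sigma_2;\Z/2)$ with $P/\langle c\rangle$, and the intersection pairing with the commutator pairing.
Thus a nonseparating simple loop survives in $P/\langle c\rangle$. An essential separating simple loop bounds
a punctured torus, so it maps to $c$. No essential simple loop is killed.
\end{example}

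\end{document}
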